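# Estimation and Masking of Gaussian States over MIMO Channels: Hybrid Coding Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a linear Gaussian channel whose state is known noncausally at the encoder (Alice). A receiver (Bob) must decode a message and estimate a linear function of the state, the input and the noise. An eavesdropper (Eve), whose channel is a degraded version of Bob's, should learn as little as possible about the state. We determine the optimal tradeoff between rate, input covariance, distortion and leakage, for all dimensions and channel matrices. It is given by a convex program in two matrices and is attained by a hybrid digital/analog code with jointly Gaussian variables. The converse tracks the full covariance of Bob's error on the pair (state, input), and every matrix it allows is matched by a hybrid code. The result closes the gaps left in four scalar problems: state amplification from noisy observations, transmission of a source in correlated interference, information embedding with recovery of the modified host, and state amplification under a masking constraint. An explicit solution is given for each.

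## I. Introduction

Suppose that Alice knows in advance a Gaussian sequence that disturbs her channel. The sequence may be interference, a host signal, or a noisy measurement of the environment. She has a message for Bob, who also wants to estimate some signal present in the system. A third terminal, Eve, overhears the transmission. Alice can spend her power on the message, on reinforcing or cancelling the state, or on describing it digitally. We ask for the best combination.

With a message alone, the problem was solved by Gel'fand and Pinsker [1] and Costa [2]. Sutivong, Chiang, Cover and Kim [3] added estimation of the state. They solved the scalar Gaussian case in which Alice knows the state perfectly and Bob estimates that same state. Merhav and Shamai [4] solved the opposite scalar problem, where the state must be hidden.

To the best of our knowledge, the tradeoff has remained open under several basic changes to this model.

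- **Noisy observations.** Tian, Bandemer and Shamai [5] let Alice see the state through noise. They found the least distortion at rate zero. At positive rates they gave an inner bound and two outer bounds that do not meet.
- **Correlated interference.** Huang and Narayanan [6] let Bob estimate a source that is correlated with the interference. Their hybrid schemes do not meet their outer bound in general.
- **Information embedding.** Grover, Wagner and Sahai [7] let Bob estimate the sum of state and input. They solved the case of perfect recovery, and otherwise determined the weighted cost within a factor of 16. Rate zero is the asymptotic Witsenhausen problem, treated by Choudhuri and Mitra [8].
- **Masking.** Koyluoglu, Soundararajan and Vishwanath [9] asked that the state be revealed to Bob and hidden from Eve. For degraded Gaussian channels they found the extreme corner points, and bounds within half a bit over a range of parameters.

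Recent exact results concern other models, such as an encoder without state information [10] or a common-reconstruction requirement [11].

Our coding idea comes from Villard, Piantanida and Shamai [12], who studied secure transmission of a source that does not affect the channel. They treat the source as a channel state and use one Gel'fand–Pinsker codebook, with an input that remains correlated with the state. The spare rate carries random noise, and the leakage is evaluated by letting Eve decode this noise once she is given the source. Related hybrid codes appear in [13], [14].

In this paper, we show that this construction is optimal for every linear Gaussian state-dependent channel with a degraded eavesdropper, or with none. The proof has two new parts. The first is an outer bound in terms of Bob's joint error covariance on state and input (Theorem 1). The second turns any matrix satisfying that bound into a hybrid code (Lemma 1). The entropy inequality behind the outer bound is that of [3]. Covariance constraints were used in the scalar zero-rate converses of [5], [8], and error covariances serve as optimization variables in multiterminal source coding [15]. For the first three problems above, schemes of the optimal form were already proposed in [5]–[7], and what we add is the matching converse.

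Section II defines the problem and states the outer bound. Section III presents the hybrid scheme and the resulting characterization. Section IV analyzes the scheme. Section V solves the four scalar problems, and Section VI concludes.

### Notation

Logarithms are natural, and $[x]_+=\max\{x,0\}$. We write $\Sigma\preceq\Sigma'$ if $\Sigma'-\Sigma$ is positive semidefinite. For a matrix indexed by a pair $(S,X)$, the blocks are $\Sigma_{SS}$, $\Sigma_{XS}$, $\Sigma_{XX}$. For a sequence $W^n$, we put $\langle W\rangle=\frac1n\sum_i W_iW_i^T$.

## II. Problem Definition and General Outer Bound

### A. Problem Definition

The states $S_i\in\mathbb R^k$ are i.i.d. $\mathcal N(0,K_S)$ with $K_S\succ0$. The inputs are $X_i\in\mathbb R^t$, and $W_i$ is the column vector $(S_i,X_i)$. Bob and Eve observe

$$Y_i=CW_i+N_i,\qquad Z_i=C_EW_i+N_{E,i}.$$

Each noise sequence is i.i.d. standard Gaussian and independent of the message, states and inputs. We write $C=[G\;\,H]$ and assume $H\neq0$. We also assume that Eve's channel is degraded:

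$$C_E^TC_E\preceq C^TC. \tag{1}$$

The choice $C_E=0$ removes Eve, and $C_E=C$ hides the state from Bob himself. Bob's target is $A_i=FW_i$ for a given matrix $F$.

**Definition 1 (Code).** A code of length $n$ consists of a stochastic encoder $(M,S^n)\mapsto X^n$ and a decoder $Y^n\mapsto(\hat M,\hat A^n)$. The message $M$ is uniform on a finite set $\mathcal M$ and independent of $S^n$.

**Definition 2 (Achievability).** Let $R,L\ge0$ and $P,D\succeq0$. The tuple $(R,P,D,L)$ is *achievable* if for every $\varepsilon>0$ some code satisfies

$$\tfrac1n\log|\mathcal M|\ge R-\varepsilon,\qquad \Pr\{\hat M\ne M\}\le\varepsilon,\qquad \tfrac1nI(S^n;Z^n)\le L+\varepsilon,$$

$$\mathbb E\langle X\rangle\preceq P+\varepsilon I,\qquad \mathbb E\langle A-\hat A\rangle\preceq D+\varepsilon I .$$

The set of achievable tuples is closed. Total-power and mean-square constraints follow by taking traces. The message is not required to be secret.

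**Remark 1.** The model covers several other situations.

- Side information at Bob corresponds to rows of $C$ whose $H$ part is zero.
- State components that Alice does not observe become part of the noise, which is then whitened.
- The target may be $FW+F'N+N''$, with $N''$ independent of everything else. Since $N=Y-CW$, Bob then has to estimate $(F-F'C)W$, and $\operatorname{Cov}(N'')$ is added to the distortion.
- A rational bandwidth mismatch is handled by stacking samples.

### B. General Outer Bound

Call $K\succeq0$ *admissible* if $K_{SS}=K_S$. A subscript $K$ indicates a quantity computed for one channel use with $W\sim\mathcal N(0,K)$. Define

$$\Sigma^0(K)=\operatorname{Cov}_K(W|Y)=K-KC^T(I+CKC^T)^{-1}CK,$$

$$\rho(K,\Sigma)=\frac12\log\det(I+CKC^T)-\frac12\log\frac{\det K_S}{\det\Sigma_{SS}} .$$

**Theorem 1 (Outer bound).** *If $(R,P,D,L)$ is achievable, there are an admissible $K$ and a matrix $\Sigma$ with $\Sigma_{SS}\succ0$ such that*

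$$0\preceq\Sigma\preceq\Sigma^0(K), \tag{2}$$

$$K_{XX}\preceq P,\qquad F\Sigma F^T\preceq D, \tag{3}$$

$$R\le\rho(K,\Sigma), \tag{4}$$

$$L\ge\max\big\{I_K(S;Z),\;I_K(W;Z)-\rho(K,\Sigma)\big\}. \tag{5}$$

*Proof:* See Appendix A.

The matrix $\Sigma$ is Bob's error covariance on $(S,X)$. Condition (2) says that he does at least as well as the symbol-by-symbol linear estimator. In (4), whatever he learns about the state is subtracted from the total information his output can carry. In (5), the rate that remains is what Alice can use to confuse Eve.

Only the block $\Sigma_{SS}$ is charged in (4). The other blocks can affect the distortion, and they are tied to $\Sigma_{SS}$ through (2). This is why the whole matrix has to be kept.

## III. Hybrid Coding

### A. General Statement

The next result adapts the hybrid scheme of [12] to a state that enters the channel. It does not require (1).

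**Theorem 2 (Hybrid scheme).** *Let $(U,S,X)$ be zero-mean jointly Gaussian and independent of the noises, with $S\sim\mathcal N(0,K_S)$ and $X$ a linear function of $(U,S)$. Suppose that $\rho:=I(U;Y)-I(U;S)>0$. Then the following tuple is achievable:*

$$R=\rho,\qquad P=\operatorname{Cov}(X),\qquad D=F\operatorname{Cov}(W|U,Y)F^T,$$

$$L=I(W;Z)-\min\{\rho,\;I(X;Z|S)\}.$$

*Proof:* See Section IV.

If the actual message has a smaller rate, Alice fills the remainder with random noise.

### B. Optimality

**Lemma 1 (Matching).** *Let $K$ be admissible and let $\Sigma$ satisfy (2) with $\Sigma_{SS}\succ0$. There is a vector $U$, jointly Gaussian with $W\sim\mathcal N(0,K)$, such that $X$ is a linear function of $(U,S)$ and*

$$\operatorname{Cov}(W|U,Y)\preceq\Sigma,\qquad I(U;Y)-I(U;S)=\rho(K,\Sigma).$$

*Proof:* See Appendix B.

**Theorem 3 (Characterization).** *The tuple $(R,P,D,L)$ is achievable if and only if (2)–(5) hold for some admissible $K$ and some $\Sigma$ with $\Sigma_{SS}\succ0$.*

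*Proof:* Necessity is Theorem 1. For sufficiency, suppose first that $\rho(K,\Sigma)>0$, and apply Theorem 2 to the vector $U$ of Lemma 1. Since $I(W;Z)-I(X;Z|S)=I(S;Z)$, the resulting leakage is the right side of (5).

Otherwise $\rho(K,\Sigma)=0$, by (4). Add $\eta I$ to $K_{XX}$, with $\eta>0$. Condition (2) still holds, because $\Sigma^0$ is nondecreasing in $K$ (see (8) below). Now $\rho>0$, because $H\ne0$. Let $\eta\to0$ and use closedness. ∎

**Remark 2.** Conditions (2)–(5) define a convex set. By (8), $\Sigma^0(K)$ is matrix concave in $K$, and the same holds for $\operatorname{Cov}_K(S|Z)$. Hence (2) is a convex constraint and $I_K(S;Z)$ is a convex function. The function $\rho$ is concave. Finally, $I_K(W;Y)-I_K(W;Z)$ equals $h_K(Z'|Z)$ up to a constant, with $Z'$ as in Appendix A, and is therefore concave as well.

### C. Special Cases

The chain rule gives a second form of $\rho$:

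$$\rho(K,\Sigma)=I_K(X;Y|S)-\frac12\log\frac{\det\Sigma^0_{SS}}{\det\Sigma_{SS}} . \tag{6}$$

*1) The target depends only on the state.* This case is the MIMO version of [3] and [6].

**Proposition 1.** *Let $A=F_SS$ and $C_E=0$. Then $(R,P,D,0)$ is achievable if and only if there are an admissible $K$ with $K_{XX}\preceq P$ and a matrix $\Theta$ such that*

$$0\prec\Theta\preceq\operatorname{Cov}_K(S|Y),\qquad F_S\Theta F_S^T\preceq D,$$

$$R+\frac12\log\frac{\det\operatorname{Cov}_K(S|Y)}{\det\Theta}\le I_K(X;Y|S).$$

*Proof:* For necessity take $\Theta=\Sigma_{SS}$ and use (6). For sufficiency let $\Phi_0$ be the matrix that stacks $I$ on top of $\Sigma^0_{XS}(\Sigma^0_{SS})^{-1}$. Then $\Sigma=\Phi_0\Theta\Phi_0^T$ satisfies $\Sigma_{SS}=\Theta$ and $\Sigma\preceq\Phi_0\Sigma^0_{SS}\Phi_0^T\preceq\Sigma^0$. ∎

The right side of the last inequality is the dirty-paper rate. It is shared between the message and a Wyner–Ziv description of the state.

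*2) The target is scalar.* Here $\Sigma$ can be eliminated, whatever the dimensions of the state and the channel. For admissible $K$, let

$$D_0=\operatorname{Var}_K(A|Y),\qquad D_1=\operatorname{Var}_K(A|S,Y),$$

$$r=I_K(X;Y|S)-\max\{R,\;I_K(W;Z)-L\}.$$

**Proposition 2.** *For a scalar target, the least achievable distortion is*

$$\min_K\Big[e^{-r}\sqrt{D_0-D_1}-\sqrt{(1-e^{-2r})\,D_1}\Big]_+^2, \tag{7}$$

*where $K$ ranges over admissible matrices with $K_{XX}\preceq P$, $I_K(S;Z)\le L$ and $r\ge0$.*

*Proof:* See Appendix C.

If $D_1=0$, the expression reduces to $e^{-2r}D_0$, as for a separate digital description of rate $r$. If $D_1>0$, the negative term is of order $\sqrt r$ for small $r$. A small sacrifice in rate then buys a much larger gain in distortion.

## IV. Proof of Theorem 2 (Hybrid Scheme)

Let $K=\operatorname{Cov}(W)$ and fix $0<\delta<\rho/2$. Put

$$R_1=I(U;S)+\delta,\qquad R_a=\big[\min\{\rho,I(X;Z|S)\}-2\delta\big]_+ .$$

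The message has rate $\rho-2\delta$ and is split as $M=(M_a,M_b)$, where $M_a$ has rate $R_a$. We ignore integer rounding. Since $I(U;S)<I(U;Y)<\infty$, the conditional density $p(s|u)$ exists.

### A. Codebook Generation

For every message $m$ and every $j\in\{1,\dots,e^{nR_1}\}$, draw $U^n(m,j)$ independently, with i.i.d. entries distributed as $U$.

### B. Encoding Procedure

Alice uses a likelihood encoder [16], [17]. She picks $J=j$ with probability proportional to $\prod_ip(S_i|U_i(M,j))$. She then computes $X_i$ from $(U_i(M,J),S_i)$ by the given linear map.

As a safeguard, she sends the zero sequence instead if $\langle X\rangle\preceq K_{XX}+\delta I$ fails.

### C. Decoding Procedure

Bob looks for the unique codeword whose information density with $Y^n$ exceeds $n(I(U;Y)-\delta/2)$. He outputs its message index. He obtains $\hat A_i$ by applying the linear estimator $\mathbb E[A|U,Y]$ to the $i$th codeword symbol and $Y_i$.

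As a safeguard, he outputs the zero sequence if decoding fails or if $\operatorname{tr}\langle\hat A\rangle>\operatorname{tr}(FKF^T)+1$.

For the analysis only, when $R_a>0$ we introduce a second decoder. It is given $(S^n,Z^n,M_b)$ and recovers $(M_a,J)$ by the same rule, with threshold $n(I(U;S,Z)-\delta/2)$.

### D. Errors and Constraints

We use the soft-covering lemma [16, Sec. VII]. It states that if $e^{nR_1}$ codewords are drawn as above and $R_1>I(U;S)$, then the uniform mixture of the densities $\prod_ip(\cdot|U_i(j))$ approaches the law of $S^n$ in expected total variation.

Ignore the safeguards for the moment. Consider an ideal experiment in which $(M,J)$ is uniform and independent of the codebook, and $S^n$ is drawn from $\prod_ip(\cdot|U_i(M,J))$. The conditional law of $J$ given $(M,S^n)$ and the codebook is then exactly Alice's rule. By the lemma, the total variation between the ideal and actual experiments, codebook included, tends to zero.

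In the ideal experiment, the selected codeword and the sequences $W^n,Y^n,Z^n$ are i.i.d. with the single-letter Gaussian law. The other codewords are independent of them. The two decoders search lists whose rates are

$$\rho-2\delta+R_1=I(U;Y)-\delta,$$

$$R_a+R_1\le I(X;Z|S)+I(U;S)-\delta=I(U;S,Z)-\delta .$$

The last equality holds because $X$ is a function of $(U,S)$ and $U-W-Z$ is a Markov chain. Both decoders therefore succeed with probability tending to one, by the usual threshold-decoding bound.

Let $\mathcal G$ be the event that both decoders succeed, no safeguard would be triggered, and

$$\|\langle W\rangle-K\|\le\delta,\qquad \langle A-\hat A\rangle\preceq D+\delta I.$$

By the law of large numbers, $\Pr(\mathcal G)\to1$ in the ideal experiment, and hence in the actual one. The safeguards change nothing on $\mathcal G$. We fix a sequence of codebooks for which $\Pr(\mathcal G)\to1$.

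### E. Distortion at Bob

With the safeguards in place, $\operatorname{tr}\langle W\rangle$ and $\operatorname{tr}\langle A-\hat A\rangle$ are at most a constant times $1+\operatorname{tr}\langle S\rangle$. This variable has a bounded second moment. By the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes $o(1)$ to both expectations. Thus

$$\mathbb E\langle A-\hat A\rangle\preceq D+(\delta+o(1))I,\qquad \|\mathbb E\langle W\rangle-K\|\le\delta+o(1).$$

The bound $\langle X\rangle\preceq P+\delta I$ holds by construction.

### F. Leakage at Eve

We have

$$I(S^n;Z^n)=I(M,S^n;Z^n)-I(M;Z^n|S^n)\le I(W^n;Z^n)-I(M_a;Z^n|S^n,M_b).$$

By the Gaussian maximum-entropy bound, the first term on the right is at most $n(I(W;Z)+O(\delta)+o(1))$. The index $M_a$ is independent of $(S^n,M_b)$, and the second decoder recovers it. By Fano's inequality, the second term is at least $n(R_a-o(1))$.

Letting $n\to\infty$ and then $\delta\to0$ proves Theorem 2. ∎

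## V. Application to Scalar Channels

### A. System Model

Except in Section V-D, the channel is $Y=X+S+N$, with $S\sim\mathcal N(0,q)$, $N\sim\mathcal N(0,1)$ and power $P$. Admissible matrices correspond to $X=(a-1)S+X'$, with $X'\sim\mathcal N(0,p)$ independent of $S$ and

$$(a-1)^2q+p\le P .$$

Put $v=1+p+a^2q$. Eve is absent until Section V-E, and $0\le R\le\frac12\log(1+P)$.

Take the target $A=\mu S+\lambda N$ with $\lambda\ge0$ (see Remark 1). We have $\mathbb E[N|S,Y]=(Y-aS)/(1+p)$ and $\operatorname{Var}(S|Y)=q(1+p)/v$. Therefore

$$e^{-2r}=\frac{e^{2R}}{1+p},\qquad D_1=\frac{\lambda^2p}{1+p},\qquad D_0-D_1=\Big(\mu-\frac{\lambda a}{1+p}\Big)^2\frac{q(1+p)}{v}.$$

By Proposition 2, the least distortion is

$$D_{\mu,\lambda}(R)=\min_{a,p}\frac{\Big[e^R\sqrt{q/v}\;\big|\mu(1+p)-\lambda a\big|-\lambda\sqrt{p\,(1+p-e^{2R})}\Big]_+^2}{(1+p)^2},$$

where the minimum is over $(a-1)^2q+p\le P$ and $p\ge e^{2R}-1$.

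### B. State Amplification from Noisy Observations

In the model of [5], $Y=X+S^\circ+N^\circ$, and Bob estimates $S^\circ$. Alice observes $S^\circ$ through independent Gaussian noise. Let $S$ be her conditional-mean estimate and $q$ its variance. Scale the signals so that $N=S^\circ-S+N^\circ$ has unit variance, and let $\lambda=\operatorname{Var}(S^\circ-S)$.

**Corollary 1.** *At rate $R$, the least mean-square error on $S^\circ$ is $\lambda(1-\lambda)+D_{1,\lambda}(R)$.*

*Proof:* The noise $N$ is independent of Alice's observation. We have $S^\circ=S+\lambda N+N''$, where $N''$ has variance $\lambda(1-\lambda)$ and is independent of $(S,N)$. Apply Remark 1. ∎

For $\lambda=0$, this is the tradeoff of [3].

### C. Information Embedding

In the model of [7], Bob estimates the modified host $X+S=Y-N$. This is equivalent to estimating $N$.

**Corollary 2.** *At rate $R$, the least mean-square error on $X+S$ is $D_{0,1}(R)$.*

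The bracket in $D_{0,1}$ vanishes exactly when $e^{2R}\le pv/(v-1)$, which recovers the perfect-recovery condition of [7].

### D. Correlated Interference

In the model of [6], Bob estimates a source $A\sim\mathcal N(0,1)$ from $Y=X+a_0A+b_0B+N$. Here $B\sim\mathcal N(0,1)$ is independent of $A$, and Alice knows both sequences.

**Corollary 3.** *At rate $R$, the least mean-square error on $A$ is*

$$\min\;\frac{e^{2R}\,(1+p+b^2)}{(1+p)(1+p+a^2+b^2)},$$

*where the minimum is over $(a-a_0)^2+(b-b_0)^2+p\le P$ and $p\ge e^{2R}-1$.*

*Proof:* Take $S=(A,B)$ and $X=(a-a_0)A+(b-b_0)B+X'$. Then $D_1=0$ and $D_0=(1+p+b^2)/(1+p+a^2+b^2)$. Apply Proposition 2. ∎

The case $R=0$ is the question of [6].

### E. Amplification under a Masking Constraint

In the model of [9] there is no message, and Bob's distortion requirement is replaced by $\frac1nI(S^n;Y^n)\ge R_A-\varepsilon$. We give the solution for all channels satisfying (1).

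**Corollary 4.** *The pair $(R_A,L)$ is achievable if and only if some admissible $K$ with $K_{XX}\preceq P$ satisfies*

$$R_A\le I_K(W;Y),\qquad L\ge I_K(S;Z),\qquad R_A-L\le I_K(W;Y)-I_K(W;Z).$$

*Proof:* Necessity follows from (9), (11) and (12) in Appendix A, by the limiting argument used there.

For sufficiency, put $R_A'=\max\{R_A,I_K(S;Y)\}$ and take the target $A=S$. Choose $\Sigma=\theta\,\Sigma^0(K)$, with $\theta\in(0,1]$ such that $\frac12\log(\det K_S/\det\Sigma_{SS})=R_A'$. Then $\rho=I_K(W;Y)-R_A'\ge0$.

We check (5). If $R_A'=R_A$, it is the hypothesis. Otherwise $\rho=I_K(X;Y|S)\ge I_K(X;Z|S)$ by (1), so (5) reduces to $L\ge I_K(S;Z)$.

Theorem 3 now gives codes with leakage $L$ and distortion $\Sigma_{SS}$, up to $\varepsilon$. By (10), their amplification rate is asymptotically at least $R_A'$. ∎

For $Z=X+S+N_E$ with $\operatorname{Var}(N_E)=\sigma^2\ge1$, put $T=a^2q+p$. The region is the union, over $(a-1)^2q+p\le P$, of the pairs satisfying

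$$R_A\le\frac12\log(1+T),\qquad L\ge\frac12\log\frac{\sigma^2+T}{\sigma^2+p},\qquad R_A-L\le\frac12\log\frac{1+T}{1+T/\sigma^2}.$$

## VI. Summary

We have determined the rate–distortion–leakage region of linear Gaussian channels with noncausal state information at the encoder. The result holds for arbitrary dimensions, linear targets and side information at Bob. A single hybrid codebook with Gaussian variables is optimal, and the region is computed by a convex program. The scalar tradeoffs left open in [5], [6], [7] and [9] follow as special cases.

The converse uses the degradedness of Eve's channel in one step, inequality (12). We have not solved the case of a non-degraded eavesdropper, nor that of several receivers that each form an estimate.

## Appendix A: Proof of Theorem 1 (Outer Bound)

Take a code satisfying Definition 2 for some $\varepsilon\in(0,\frac12)$. Define

$$\hat W_i=\mathbb E[W_i|Y^n],\qquad K=\mathbb E\langle W\rangle,\qquad \Sigma=\mathbb E\langle W-\hat W\rangle .$$

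Then $K$ is admissible and $K_{XX}\preceq P+\varepsilon I$.

### A. Distortion at Bob

The conditional mean minimizes the error matrix in the order $\preceq$. Hence $F\Sigma F^T\preceq D+\varepsilon I$. For the same reason, and because $N_i$ is independent of $W_i$, every matrix $B$ satisfies

$$\Sigma\preceq\mathbb E\langle W-BY\rangle=(I-BC)K(I-BC)^T+BB^T .$$

Completing the square shows that

$$\Sigma^0(K)=\min_B\big\{(I-BC)K(I-BC)^T+BB^T\big\} \tag{8}$$

in the order $\preceq$, with minimizer $B=KC^T(I+CKC^T)^{-1}$. This proves (2).

### B. Rate

The maximum-entropy bound and the concavity of $\log\det$ give

$$I(M,S^n;Y^n)\le I(W^n;Y^n)\le\frac n2\log\det(I+CKC^T)=nI_K(W;Y), \tag{9}$$

$$I(S^n;Y^n)\ge h(S^n)-\sum_ih(S_i-\hat S_i)\ge\frac n2\log\frac{\det K_S}{\det\Sigma_{SS}}, \tag{10}$$

where $\hat S_i$ is the state part of $\hat W_i$. Since $M$ and $S^n$ are independent,

$$I(M;Y^n)\le I(M;Y^n|S^n)=I(M,S^n;Y^n)-I(S^n;Y^n)\le n\rho(K,\Sigma).$$

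Fano's inequality then gives $(1-\varepsilon)(R-\varepsilon)-h_2(\varepsilon)\le\rho(K,\Sigma)$, where $h_2$ is the binary entropy function.

### C. Leakage at Eve

Let $B'$ be the matrix of the linear estimator of $S$ from $Z$ under $K$. Then $\mathbb E\langle S-B'Z\rangle=\operatorname{Cov}_K(S|Z)$. Arguing as in (10),

$$I(S^n;Z^n)\ge nI_K(S;Z). \tag{11}$$

By (1), there is a matrix $C'$ with $C'^TC'=C^TC-C_E^TC_E$. Let $Z_i'=C'W_i+N_i'$, with new independent standard Gaussian noise. The observations $Y_i$ and $(Z_i,Z_i')$ both have a sufficient statistic of the form $C^TCW_i+\mathcal N(0,C^TC)$. They therefore carry the same information about $S^n$, and

$$
\begin{aligned}
I(S^n;Y^n)-I(S^n;Z^n)&=I(S^n;Z'^n|Z^n)\le h(Z'^n|Z^n)-h(N'^n)\\
&\le n\big(h_K(Z'|Z)-h(N')\big)\\
&=n\big(I_K(W;Y)-I_K(W;Z)\big).
\end{aligned}\tag{12}
$$

The second line again uses a linear estimator and the maximum-entropy bound. Combining (10) and (12) yields $L+\varepsilon\ge I_K(W;Z)-\rho(K,\Sigma)$.

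### D. End of Proof

As $\varepsilon\to0$, the pairs $(K,\Sigma)$ stay bounded. The rate inequality keeps $\det\Sigma_{SS}$ bounded away from zero. Any limit point satisfies (2)–(5). ∎

## Appendix B: Proof of Lemma 1

*Step 1: Reducing the error matrix.* Put

$$\Lambda=\Sigma_{XS}\Sigma_{SS}^{-1},\qquad \Phi=\begin{bmatrix}I\\ \Lambda\end{bmatrix},\qquad \Sigma'=\Phi\Sigma_{SS}\Phi^T .$$

The only nonzero block of $\Sigma-\Sigma'$ is the Schur complement of $\Sigma_{SS}$ in $\Sigma$. Hence $\Sigma'\preceq\Sigma\preceq\Sigma^0(K)$, while $\Sigma'_{SS}=\Sigma_{SS}$.

*Step 2: Undoing the channel observation.* By Schur complements, $\Sigma'\preceq\Sigma^0(K)$ means that

$$\begin{bmatrix}K-\Sigma'&KC^T\\ CK&I+CKC^T\end{bmatrix}\succeq0 .$$

Subtract $C$ times the first block row from the second, and do the same with the columns. This congruence gives

$$\begin{bmatrix}K-\Sigma'&\Sigma'C^T\\ C\Sigma'&I-C\Sigma'C^T\end{bmatrix}\succeq0 .$$

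Moreover,

$$I-C\Sigma'C^T\succeq I-C\Sigma^0C^T=(I+CKC^T)^{-1}\succ0 .$$

Let $\Psi=C\Phi$. Taking the Schur complement of the lower block, we obtain $K\succeq\Phi\Gamma\Phi^T$, where

$$\Gamma=\Sigma_{SS}+\Sigma_{SS}\Psi^T(I-\Psi\Sigma_{SS}\Psi^T)^{-1}\Psi\Sigma_{SS}\succ0 .$$

By the matrix inversion lemma,

$$\Gamma^{-1}+\Psi^T\Psi=\Sigma_{SS}^{-1}. \tag{13}$$

*Step 3: The auxiliary variable.* Take independent vectors $U=(U_S,U_X)\sim\mathcal N(0,K-\Phi\Gamma\Phi^T)$ and $\Xi\sim\mathcal N(0,\Gamma)$. Set $W=U+\Phi\Xi$. Then $W\sim\mathcal N(0,K)$ and

$$S=U_S+\Xi,\qquad X=U_X+\Lambda(S-U_S),\qquad Y=CU+\Psi\Xi+N .$$

In particular, $X$ is a linear function of $(U,S)$. By (13), $\operatorname{Cov}(\Xi|U,Y)=\Sigma_{SS}$, so $\operatorname{Cov}(W|U,Y)=\Sigma'\preceq\Sigma$.

Equation (13) also gives $\det(I+\Psi\Gamma\Psi^T)=\det\Gamma/\det\Sigma_{SS}$. Therefore

$$I(U;Y)=\frac12\log\det(I+CKC^T)-\frac12\log\frac{\det\Gamma}{\det\Sigma_{SS}},\qquad I(U;S)=\frac12\log\frac{\det K_S}{\det\Gamma}.$$

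The difference is $\rho(K,\Sigma)$. ∎

## Appendix C: Proof of Proposition 2

Fix $K$ and write $F=f^T$. By (6), conditions (4) and (5) are equivalent to

$$I_K(S;Z)\le L,\qquad \det\Sigma_{SS}\ge e^{-2r}\det\Sigma^0_{SS}.$$

They are compatible with (2) only if $r\ge0$. It remains to minimize $f^T\Sigma f$.

Factor $\Sigma^0=VV^T$, with $V$ of full column rank. The matrices satisfying (2) are $\Sigma=V(I-\Omega)V^T$ with $0\preceq\Omega\preceq I$. Let $\Pi$ be the orthogonal projection onto the span of the first $k$ rows of $V$. These rows are independent because $\Sigma^0_{SS}\succ0$. With $\phi=V^Tf$,

$$\|\phi\|^2=D_0,\qquad \|(I-\Pi)\phi\|^2=D_1,$$

$$f^T\Sigma f=D_0-\phi^T\Omega\phi,\qquad \frac{\det\Sigma_{SS}}{\det\Sigma^0_{SS}}=\det(I-\Pi\Omega\Pi).$$

If $D_0=0$, the minimum is zero, so assume $D_0>0$. Put $w=\Omega\phi/\sqrt{\phi^T\Omega\phi}$, or $w=0$ if the denominator vanishes. Then $ww^T\preceq\Omega$ and $(\phi^Tw)^2=\phi^T\Omega\phi$. Replacing $\Omega$ by $ww^T$ thus preserves both the distortion and the constraints. The problem becomes

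$$\text{maximize }(\phi^Tw)^2\quad\text{subject to}\quad\|w\|\le1,\quad\|\Pi w\|^2\le1-e^{-2r}.$$

If $e^{-2r}D_0\le D_1$, then $w=\phi/\|\phi\|$ is feasible and the distortion is zero. This is exactly the case in which the bracket in (7) is nonpositive.

Otherwise, let $x=\|\Pi w\|$. The largest value of $|\phi^Tw|$ for given $x$ is

$$x\sqrt{D_0-D_1}+\sqrt{1-x^2}\sqrt{D_1}.$$

This is increasing for $x^2\le1-D_1/D_0$, so the optimum has $x^2=1-e^{-2r}$. Subtracting its square from $D_0$ gives

$$\Big(e^{-r}\sqrt{D_0-D_1}-\sqrt{(1-e^{-2r})D_1}\Big)^2 .$$

Minimizing over $K$ and applying Theorem 3 proves (7). ∎

## References

[1] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, 1980.

[2] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[3] A. Sutivong, M. Chiang, T. M. Cover, and Y.-H. Kim, "Channel capacity and state estimation for state-dependent Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

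[4] N. Merhav and S. Shamai, "Information rates subject to state masking," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[5] C. Tian, B. Bandemer, and S. Shamai, "Gaussian state amplification with noisy observations," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[6] Y.-C. Huang and K. R. Narayanan, "Joint source-channel coding with correlated interference," *IEEE Trans. Commun.*, vol. 60, 2012.

[7] P. Grover, A. B. Wagner, and A. Sahai, "Information embedding and the triple role of control," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[8] C. Choudhuri and U. Mitra, "On Witsenhausen's counterexample: The asymptotic vector case," in *Proc. IEEE Inf. Theory Workshop*, 2012.

[9] O. O. Koyluoglu, R. Soundararajan, and S. Vishwanath, "State amplification subject to masking constraints," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[10] D. Peng, L. Yu, P. Chen, and J. Chen, "On the fundamental limits of bistatic ISAC over vector channels," arXiv:2610.36351, 2026.

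[11] V. Ramachandran, "State-dependent fading Gaussian channel with common reconstruction constraints," arXiv:2601.02802, 2026.

[12] J. Villard, P. Piantanida, and S. Shamai, "Secure transmission of sources over noisy channels with side information at the receivers," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[13] M. P. Wilson, K. Narayanan, and G. Caire, "Joint source channel coding with side information using hybrid digital analog codes," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[14] P. Minero, S. H. Lim, and Y.-H. Kim, "A unified approach to hybrid coding," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[15] J. Wang, J. Chen, and X. Wu, "On the sum rate of Gaussian multiterminal source coding: New proofs and results," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[16] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[17] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Wiretap channels with random states non-causally available at the encoder," arXiv:1608.00743, 2016.
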